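\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\ls}{(\!(s)\!)}
\newcommand{\ps}{[\![s]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DK}{DK}

\begin{document}

\title[Vector bundles on the punctured disc]
{Flat local triviality of vector bundles on the punctured formal disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
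\maketitle

\section{Introduction}

In this paper we show that vector bundles on the punctured formal disc over an arbitrary commutative ring $R$ are trivial locally for the fpqc topology on $\Spec R$. That is, if $M$ is a finitely generated projective $R\ls$-module of rank $r$, then there is a faithfully flat $R$-algebra $R'$ and an isomorphism
$$
M\otimes_{R\ls}R'\ls\ \simeq\ R'\ls^{r}
$$
(Theorem \ref{t.laurent}). We deduce this from the same statement for the affine line: a projective $R[t]$-module of rank $r$ becomes free over $R'[t]$ for some faithfully flat $R'$ (Theorem \ref{t.poly}). Neither theorem has any hypothesis on the singularities, the dimension or the characteristic of $R$.

The problem comes from the moduli theory of Galois representations, where there are two notions of a family of vector bundles on the punctured disc. Drinfeld \cite{Dr} uses projective $R\ls$-modules and shows that they satisfy fpqc descent. Pappas and Rapoport \cite{PR} define their stack of \'etale $\varphi$-modules using modules which are free fpqc locally on $\Spec R$. Emerton and Gee \cite[Section 5.1]{EG} develop the two notions side by side, and leave open whether every projective module is fpqc locally free. Theorem \ref{t.laurent} says that it is, so the two stacks are the same (Corollary \ref{c.phi}). The theorem also identifies the stack of vector bundles on the punctured disc with the fpqc classifying stack of the loop group (Corollary \ref{c.loop}).

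Several partial results were known. Emerton and Gee prove that for large $n$ a projective $R\ls$-module is Nisnevich locally free over the smaller ring $R(\!(s^n)\!)$, and they give an example of one which is not \'etale locally free over $R\ls$. For line bundles over seminormal rings, \'etale local triviality follows from Gabber's formula for $\Pic R\ls$ \cite{BC}. For perfect rings, local triviality in the much finer $v$-topology is due to Ansch\"utz \cite{An}.

The central step of our proof is to produce a unimodular element in a projective $R[t]$-module $P$ of rank at least $2$. By Noetherian induction we may suppose that, for some $\sigma\in R$, both $P/\sigma P$ and $P[1/\sigma]$ are free. We perturb an element which is unimodular modulo $\sigma$ by a term divisible by $t^\mu$ and depending on two parameters $v_0,v_1$. A resultant then gives a single equation in $v_0,v_1$ which guarantees unimodularity. Its leading form is $v_0^\mu G(v_0,v_1)$ with $G$ {\it independent of $\mu$}, while the other terms become highly divisible by $\sigma$ as $\mu$ grows. This divisibility comes from rescaling $t$, a device which goes back to Quillen \cite{Qu}.

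The hypersurface defined by such an equation need not be flat over $R$. Nevertheless it has a point in a faithfully flat $R$-algebra (Theorem \ref{t.equation}). To prove this we pass to the universal equation over a polynomial ring $Q$. After an explicit blowup of $\Spec Q$ the hypersurface has a flat model whose coordinate ring is filtered by nonpositive line bundles, and killing the higher cohomology of this model gives a flat $Q$-algebra. The same method shows that every ring has a faithfully flat extension whose reduction is seminormal (Theorem \ref{t.seminormal}), which takes care of line bundles.

Solving equations in big Cohen--Macaulay algebras is an idea of Hochster \cite{Ho}, and its relation to positivity of vector bundles was developed by Brenner \cite{Br}. The procedure for killing cohomology belongs to the theory of affine stacks of To\"en \cite{To} and Mathew and Mondal \cite{MM}. To our knowledge, its use to pass from a vanishing theorem to a big Cohen--Macaulay algebra is due to Bhatt.

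The covers we construct are in general not of finite presentation. In characteristic $0$ this cannot be avoided, since both theorems are false for the fppf topology (Section \ref{s.cusp}).

\subsection{Contents}
Section \ref{s.covers} constructs the flat covers used in the rest of the paper. Section \ref{s.res} contains the computation with resultants. In Section \ref{s.poly} we prove the theorem for $R[t]$. In Section \ref{s.laurent} we deduce the theorem for $R\ls$, give some consequences, and explain the counterexample in the fppf topology.

\subsection{Conventions and notation}
Rings are commutative. Projective modules are finitely generated, and ``of rank $r$'' means of constant rank $r$. Complexes are indexed cohomologically.

\medskip

{\bf Base change.} Let $R'$ be an $R$-algebra. For an $R[t]$-module $P$ and an $R\ls$-module $M$ we write
$$
P_{R'}=P\otimes_{R[t]}R'[t],\qquad M_{R'}=M\otimes_{R\ls}R'\ls .
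$$
We regard $R\ls$ as an $R[t]$-algebra by $t=s^{-1}$.

\medskip

{\bf Unimodular elements.} The pairing of a projective module $P$ with its dual $P^\vee$ is written $\langle\ ,\ \rangle$. An element $u\in P$ is unimodular if $\langle u,w\rangle=1$ for some $w\in P^\vee$.

\medskip

{\bf Seminormal rings.} A reduced ring is seminormal if whenever $b^3=c^2$ there is an element $a$ with $a^2=b$ and $a^3=c$. A theorem of Swan \cite[Theorem 1]{Sw} says that $\Pic R\to\Pic R[t]$ is bijective if and only if $R_{\rm red}$ is seminormal.

\section{Flat covers}\label{s.covers}

Our induction requires covers which can be lifted from a quotient of a ring to the ring itself. We therefore single out the following class.

\begin{defn}
A {\it basic cover} of a ring $R$ is a map $R\to R\otimes_QB$, where $Q$ is a polynomial ring over $\Z$ in finitely many variables, $Q\to R$ is a homomorphism, and $B$ is a faithfully flat $Q$-algebra. A {\it standard cover} is a finite composition of basic covers.
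\end{defn}

Standard covers are faithfully flat and stable under base change. Adjoining a root of a monic polynomial is a basic cover, so a monic polynomial splits into linear factors over a standard cover.

\begin{lemma}\label{l.lift}
Let $I\subset R$ be an ideal. Every standard cover of $R/I$ has the form $R'/IR'$ for a standard cover $R'$ of $R$.
\end{lemma}

\begin{proof}
A homomorphism from a polynomial ring $Q$ to $R/I$ lifts to $R$. This proves the lemma for basic covers, and the general case follows by repeating the argument.
\end{proof}

We will need two existence theorems.

\begin{thm}\label{t.equation}
Let $R$ be a ring, let $\mu,e\geq 1$, and let $\gamma,\rho_1,\dots,\rho_e\in R$. For $1\leq j\leq\mu+e$ let $H_j$ be a binary form of degree $\mu+e-j$ over $R$. Then the equation
\begin{equation}\label{e.main}
v_0^{\mu}\prod_{i=1}^e(\gamma v_1-\rho_iv_0)+\sum_{j=1}^{\mu+e}\gamma^{e(j+1)}H_j(v_0,v_1)=0
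\end{equation}
has a solution in a basic cover of $R$.
\end{thm}

What matters for us is that the exponents of $\gamma$ in \eqref{e.main} do not depend on $\mu$.

\begin{thm}\label{t.seminormal}
Every ring $R$ has a faithfully flat extension $R'$ such that $R'_{\rm red}$ is seminormal.
\end{thm}

Both theorems follow from a criterion which is developed in the next two subsections.

\subsection{Killing higher cohomology}
Let $Q$ be a polynomial ring over $\Z$ in finitely many variables. Call a complex $K$ of $Q$-modules {\it coflat} if
$$
H^i(K\otimes^{\mathbf L}_QN)=0
$$
for all $i<0$ and all $Q$-modules $N$. Extensions and filtered colimits of coflat complexes are coflat.

\begin{lemma}\label{l.coflat}
(a) If $K$ is coflat and $F$ is a complex of free $Q$-modules in degrees $\geq0$, then $K\otimes_QF$ is coflat.

(b) If $B$ is a $Q$-algebra and the cone of $Q\to B$ is coflat, then $B$ is faithfully flat over $Q$.
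\end{lemma}

\begin{proof}
Since $Q$ has finite global dimension, any complex of free $Q$-modules, bounded or not, computes derived tensor products \cite{AF}. The complex $K\otimes^{\mathbf L}N$ can be represented by a complex in degrees $\geq 0$, and hence so can its tensor product with $F$. This proves (a).

For (b), let $C$ be the cone, and take cohomology in the triangle
$$
N\to B\otimes^{\mathbf L}N\to C\otimes^{\mathbf L}N.
$$
We find that $\operatorname{Tor}_i^Q(B,N)=0$ for $i>0$ and that $N\to B\otimes N$ is injective, for every module $N$.
\end{proof}

We use the same letter for a cosimplicial module and its associated complex. The next proposition is a form of the construction of coconnectively faithfully flat covers in \cite{MM}. We include a proof.

\begin{prop}\label{p.kill}
Let $A$ be a cosimplicial $Q$-algebra such that the cone of $Q\to A$ is coflat. Then there is a homomorphism of $Q$-algebras from $H^0(A)$ to a faithfully flat $Q$-algebra.
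\end{prop}

\begin{proof}
Let $\DK$ be the Dold--Kan equivalence from complexes in degrees $\geq0$ to cosimplicial modules. Let $K$ be the complex with zero differential which has one summand $Q[-n]$ for each normalized cocycle of $A$ of degree $n$, for every $n\geq1$. There is a tautological map $\DK(K)\to A$. The cone $C$ of the identity of $K$ is acyclic, lies in degrees $\geq0$, and contains $K$ with quotient $K[1]$. Form the cosimplicial algebra
$$
A'=A\otimes_{\Sym\DK(K)}\Sym\DK(C),
$$
all operations being performed termwise. Since $\DK(K)\to A'$ factors through $\DK(C)$, the map $H^n(A)\to H^n(A')$ is zero for $n\geq1$.

Put $E=\DK(K[1])$, a cosimplicial free $Q$-module. In each cosimplicial degree the inclusion $\DK(K)\subset\DK(C)$ is split with quotient $E$, so $A'$ is a polynomial algebra over $A$ in that degree. The images of $A\otimes\Sym^{\leq j}\DK(C)$ therefore form an exhaustive filtration of $A'$ which begins with $A$ and has successive quotients $A\otimes_Q\Sym^jE$. The complex $A$ is coflat, being an extension of coflat complexes. By the Eilenberg--Zilber theorem and Lemma \ref{l.coflat}(a), each $A\otimes_Q\Sym^jE$ is coflat. Hence $A'/A$ is coflat, and so is the cone of $Q\to A'$.

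Now iterate, and let $A_\infty$ be the colimit of $A\to A'\to A''\to\cdots$. The cone of $Q\to A_\infty$ is coflat, and $H^n(A_\infty)=0$ for $n\geq1$. Thus $B=H^0(A_\infty)$ is quasi-isomorphic to $A_\infty$, and it is faithfully flat by Lemma \ref{l.coflat}(b).
\end{proof}

\subsection{Algebras on blowups}
Let
$$
Q=\Z[x_1,y_1,\dots,x_e,y_e,z_1,\dots,z_l].
$$
Let $(\xi_i:\eta_i)$ be coordinates on the $i$-th factor of $(\PP^1)^e_Q$, and let $S$ be the closed subscheme defined by the equations $x_i\eta_i=y_i\xi_i$. Thus $S$ is the product over $\Z$ of an affine space and $e$ copies of the blowup of the plane at the origin.

Let $L_i$ be the pullback to $S$ of $\OO(1)$ from the $i$-th factor. There is a section $\epsilon_i$ of $L_i^{-1}$ such that
$$
x_i=\epsilon_i\xi_i,\qquad y_i=\epsilon_i\eta_i .
$$
A line bundle on $S$ will be called {\it nonpositive} if it is isomorphic to $L_1^{-k_1}\otimes\dots\otimes L_e^{-k_e}$ with all $k_i\geq0$.

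\begin{lemma}\label{l.vanish}
We have $R\Gamma(S,\OO_S)=Q$. If $N$ is a nonpositive line bundle, then $R\Gamma(S,N)$ is coflat.
\end{lemma}

\begin{proof}
Suppose first that $Q=\Z[x_1,y_1]$. On $\PP^1_Q$ there is an exact sequence
$$
0\to\OO(-k-1)\to\OO(-k)\to L_1^{-k}\to0 .
$$
For $k=0$ it gives $R\Gamma(S,\OO_S)=Q$. For $k\geq1$ it shows that $R\Gamma(S,L_1^{-k})$ is represented by the complex of free modules
$$
H^1(\PP^1_Q,\OO(-k-1))\to H^1(\PP^1_Q,\OO(-k))
$$
in degrees $0$ and $1$. The factors of $S$ are flat over $\Z$, so the general case follows from the K\"unneth formula.
\end{proof}

\begin{prop}\label{p.criterion}
Let $\BB$ be a quasi-coherent $\OO_S$-algebra with an exhaustive filtration $\BB_0\subset\BB_1\subset\cdots$ by submodules. Suppose that the unit identifies $\OO_S$ with $\BB_0$, and that each $\BB_k/\BB_{k-1}$ has a finite filtration whose quotients are nonpositive line bundles. Then there is a homomorphism of $Q$-algebras from $H^0(S,\BB)$ to a faithfully flat $Q$-algebra.
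\end{prop}

\begin{proof}
Let $A$ be the \v Cech cosimplicial algebra of $\BB$ for a finite affine open cover of $S$. By Lemma \ref{l.vanish} the cone of $Q\to A$ is $R\Gamma(S,\BB/\BB_0)$. This is the colimit of the complexes $R\Gamma(S,\BB_k/\BB_0)$, which are coflat by the same lemma. Now apply Proposition \ref{p.kill}.
\end{proof}

\subsection{Proof of Theorem \ref{t.equation}}
Put $n=\mu+e$. Take the variables $z_1,\dots,z_l$ to be the coefficients of generic binary forms $H_1,\dots,H_n$ of degrees $n-1,\dots,0$. Define $Q\to R$ by sending these to the given forms, every $x_i$ to $\gamma$, and $y_i$ to $\rho_i$. Let $x=x_1\cdots x_e$. It is enough to solve
\begin{equation}\label{e.universal}
v_0^{\mu}\prod_{i=1}^e(x_iv_1-y_iv_0)+\sum_{j=1}^{n}x^{j+1}H_j(v_0,v_1)=0
\end{equation}
in a faithfully flat $Q$-algebra.

Let $L=L_1\otimes\dots\otimes L_e$. The products $\xi=\xi_1\cdots\xi_e$ and $\epsilon=\epsilon_1\cdots\epsilon_e$ are sections of $L$ and $L^{-1}$, and $x=\epsilon\xi$. Let $\TT=\Sym(L^{-1}\oplus L^{-1})$, with its usual grading, and let $V_0,V_1$ be the tautological sections of $\TT_1\otimes L$. Then
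$$
\widetilde F=V_0^{\mu}\prod_{i=1}^e(\xi_iV_1-\eta_iV_0)+\sum_{j=1}^n\xi^{j+1}H_j(V_0,V_1)
$$
is a section of $\TT\otimes L^{n+1}$. Let $\BB$ be the quotient of $\TT$ by the ideal which it generates. If we substitute $v_0=\epsilon V_0$ and $v_1=\epsilon V_1$, the left side of \eqref{e.universal} becomes $\epsilon^{n+1}\widetilde F$. So \eqref{e.universal} has a solution in $H^0(S,\BB)$, and it remains to check that Proposition \ref{p.criterion} applies to the filtration of $\BB$ by degree.

The leading form of $\widetilde F$ is a product $\ell_1\cdots\ell_n$, where each $\ell_a$ is either $V_0$ or some $\xi_iV_1-\eta_iV_0$. Each $\ell_a$ defines a line subbundle $N_a\subset\TT_1$. In the first case
$$
N_a\simeq L^{-1},\qquad \TT_1/N_a\simeq L^{-1},
$$
and in the second
$$
N_a\simeq L^{-1}\otimes L_i^{-1},\qquad\TT_1/N_a\simeq L^{-1}\otimes L_i .
$$
All of these line bundles are nonpositive. The $\ell_a$ are locally nonzerodivisors, so $\gr\BB=\TT/(\ell_1\cdots\ell_n)$. In particular $\BB_0=\OO_S$.

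Filter $\gr\BB$ by the ideals $(\ell_1\cdots\ell_a)$. The degree $k$ part of $(\ell_1\cdots\ell_{a-1})/(\ell_1\cdots\ell_a)$ is zero if $k<a-1$, and otherwise it is
$$
N_1\otimes\dots\otimes N_{a-1}\otimes(\TT_1/N_a)^{\otimes(k-a+1)} .
$$
This is a nonpositive line bundle, as required. \qed

\subsection{Proof of Theorem \ref{t.seminormal}}

\begin{lemma}\label{l.cusp}
There is a faithfully flat $\Z[b,c]$-algebra $B$ and an element $a\in B$ such that $a^2-b$ and $a^3-c$ are nilpotent modulo $b^3-c^2$.
\end{lemma}

\begin{proof}
Let $Q=\Z[x,y]$, which is finite and free over $\Z[b,c]$ by $b=x^4$, $c=y^6$. We use the blowup $S$ with $e=1$, and omit the subscripts. Let $\TT=\Sym(L^{-1}\oplus L^{-60})$, with tautological sections $W$ of $\TT\otimes L$ and $Z$ of $\TT\otimes L^{60}$. Put $f=\xi^{12}-\eta^{12}$ and
$$
\BB=\TT/\bigl((\xi^5W-\eta^6)^{12}-fZ\bigr).
$$
Filter $\BB$ by giving $W$ degree $1$ and $Z$ degree $12$. Then
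$$
\gr\BB=\TT/(\xi^{60}W^{12}-fZ).
$$
The open sets $\xi\neq0$ and $f\neq0$ cover $S$. The sections $Z/\xi^{60}$ on the first and $W^{12}/f$ on the second glue to a global section $T$ of $\gr\BB$. On either open set the monomials $W^iT^j$ with $0\leq i<12$ and $j\geq0$ give a local basis. Hence $\gr_{i+12j}\BB\simeq L^{-i}$, and Proposition \ref{p.criterion} gives a map from $H^0(S,\BB)$ to a faithfully flat $Q$-algebra $B$.

The images $w,z\in B$ of $\epsilon W$ and $\epsilon^{60}Z$ satisfy
$$
(x^5w-y^6)^{12}=(x^{12}-y^{12})z .
$$
Let $a=xw$, and consider the residue field of a prime of $B$ containing $b^3-c^2=x^{12}-y^{12}$. If $x=0$ in this field, then $a=b=c=0$. Otherwise $a=y^6/x^4=c/b$. In both cases $a^2=b$ and $a^3=c$, which proves the lemma.
\end{proof}

Given $R$, let $R_1$ be the tensor product over $R$ of the algebras $R\otimes_{\Z[b,c]}B$, one for each pair $(b,c)\in R^2$ such that $b^3-c^2$ is nilpotent. Define $R_2,R_3,\dots$ by repeating this construction, and let $R'$ be their colimit. A filtered colimit of faithfully flat algebras is faithfully flat, so $R'$ is faithfully flat over $R$. A solution of $b^3=c^2$ in $R'_{\rm red}$ lifts to a pair in some $R_n$ with $b^3-c^2$ nilpotent, and the required element $a$ comes from $R_{n+1}$. \qed

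\section{Resultants}\label{s.res}

The aim of this section is the following proposition. In Section \ref{s.poly} the matrix $\Phi$ will be a matrix of pairings between a projective module and its dual.

\begin{prop}\label{p.matrix}
Let $R$ be a ring and $D\geq 1$. Let $\Phi$ be a $3\times3$ matrix over $R[\tau]$ whose entries have degree at most $D$, such that
$$
\Phi(0)=\begin{pmatrix}1&0&\alpha\\0&1&0\\0&0&0\end{pmatrix},\qquad\Phi_{33}=\beta\tau^D
$$
with $\alpha,\beta\in R$. Suppose that $\alpha\beta$ is a power of an element $\pi\in R$. Then there are an integer $\mu\geq1$, a standard cover $R'$ of $R$, and elements $v_0,v_1\in R'$ such that the entries of
$$
\Phi\cdot\bigl(1,\ \pi^{1-\mu}v_0\tau^\mu,\ \pi^{1-\mu}v_1\tau^\mu\bigr)^{\rm T}
$$
generate the unit ideal of $R'[1/\pi][\tau]$.
\end{prop}

\subsection{The leading form of a resultant}
Let $n\geq1$, and let $f,g$ be polynomials in $\tau$ of degree at most $n$. We write $\Res_n(f,g)$ for the determinant of the map $(A,B)\mapsto Af+Bg$ from pairs of polynomials of degree $<n$ to polynomials of degree $<2n$. It lies in the ideal $(f,g)$, and it is homogeneous of degree $n$ in the coefficients of each of $f$ and $g$. Also $\Res_n(f,\tau^n)=\pm f(0)^n$.

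\begin{lemma}\label{l.res}
Let $\mu,D\geq1$ and $n=\mu+D$. Let $p,q$ be polynomials of degree at most $n$ with $p(0)=1$ and $q(0)=0$, and let $a,b$ be generic polynomials of degree $D$. Then
$$
\Res_n(p+\tau^\mu a,\ q+\tau^\mu b)
$$
has degree at most $\mu+2D$ in the coefficients of $a$ and $b$. Its homogeneous part of that degree is $\pm\, b(0)^\mu\Res_D(a,b)$.
\end{lemma}

\begin{proof}
We may take the nonconstant coefficients of $p$ and $q$ to be indeterminates over $\Z$ as well, and compute in the fraction field. Let $E_m$ be the space of polynomials of degree $<m$.

In the matrix defining the resultant, the rows corresponding to $1,\tau,\dots,\tau^{\mu-1}$ do not involve $a$ or $b$. The other $2n-\mu=\mu+2D$ rows have degree at most $1$ in their coefficients. This gives the bound on the degree. It also shows that the part of degree $\mu+2D$ is the determinant of the map
$$
\theta:E_n\oplus E_n\to E_\mu\oplus E_{n+D},\qquad
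\theta(A,B)=(Ap+Bq\bmod\tau^\mu,\ Aa+Bb).
$$
Let $a_D$ be the leading coefficient of $a$. The map
$$
\phi:E_\mu\oplus E_n\oplus E_D\to E_n\oplus E_n,\qquad
\phi(C,A,B)=(A+Cb,\ B-Ca)
$$
has determinant $\pm a_D^\mu$, and
$$
\theta\phi(C,A,B)=\bigl(C(bp-aq)+Ap+Bq\bmod\tau^\mu,\ Aa+Bb\bigr).
$$
Thus $\theta\phi$ is block triangular. Its first diagonal block is multiplication by $bp-aq$ modulo $\tau^\mu$, which has determinant $b(0)^\mu$.

The second block is the map $E_n\oplus E_D\to E_{n+D}$ given by $Aa+Bb$. It sends $E_D\oplus E_D$ to $E_{2D}$ with determinant $\Res_D(a,b)$. The induced map $E_n/E_D\to E_{n+D}/E_{2D}$ is triangular with determinant $a_D^\mu$. Therefore
$$
a_D^\mu\det\theta=\pm\, b(0)^\mu a_D^\mu\Res_D(a,b),
$$
and we may cancel $a_D^\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{p.matrix}}
Put $e=2D$ and $\gamma=(\alpha\beta)^D$. Since $\gamma$ is a power of $\pi$, we can choose $\mu\geq1$ so large that
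\begin{equation}\label{e.mu}
\pi^{\mu-1}\in\gamma^{2e}R .
\end{equation}
Let $V_0,V_1$ be variables. For $i=1,2,3$ set
$$
a_i=\Phi_{i2}V_0+\Phi_{i3}V_1,\qquad f_i=\Phi_{i1}+\tau^\mu a_i .
$$

{\it Step 1. An element of the ideal $(f_1,f_2,f_3)$.}
Let $y$ be one more variable, and let $F\in R[V_0,V_1]$ be the coefficient of $y^D$ in
$$
\Res_{\mu+D}(f_1,\ f_2+yf_3).
$$
The resultant lies in the ideal $(f_1,f_2+yf_3)$. Comparing coefficients of $y^D$ shows that $F$ lies in the ideal $(f_1,f_2,f_3)$ of $R[V_0,V_1][\tau]$.

Apply Lemma \ref{l.res} with
$$
p=\Phi_{11},\quad q=\Phi_{21}+y\Phi_{31},\quad a=a_1,\quad b=a_2+ya_3.
$$
The form of $\Phi(0)$ gives $p(0)=1$, $q(0)=0$ and $b(0)=V_0$. By homogeneity, the coefficient of $y^D$ in $\Res_D(a_1,a_2+ya_3)$ is $\Res_D(a_1,a_3)$. This is a binary form of degree $e$ in $V_0,V_1$, and its value at $(0,1)$ is
$$
\Res_D(\Phi_{13},\beta\tau^D)=\pm\gamma.
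$$
After changing the sign of $F$ if necessary, we can therefore write
\begin{equation}\label{e.F}
F-1=V_0^\mu\,G+\sum_{j=1}^{\mu+e}F_j ,
\end{equation}
where $G$ is a form of degree $e$ with $G(0,1)=\gamma$, and $F_j$ is a form of degree $\mu+e-j$.

\medskip

{\it Step 2. Solving $F=1$.}
Write $G=\gamma V_1^e+\sum_{i=1}^e g_iV_0^iV_1^{e-i}$. After passing to a standard cover, we may factor the monic polynomial
$$
T^e+\sum_{i=1}^e\gamma^{i-1}g_iT^{e-i}=\prod_{i=1}^e(T-\rho_i).
$$
Then $\gamma^{e-1}G=\prod(\gamma V_1-\rho_iV_0)$. Consider the equation
\begin{equation}\label{e.scaled}
v_0^\mu\prod_{i=1}^e(\gamma v_1-\rho_iv_0)+\sum_{j=1}^{\mu+e}\gamma^{e-1}\pi^{(\mu-1)j}F_j(v_0,v_1)=0 .
\end{equation}
By \eqref{e.mu}, the element $\pi^{(\mu-1)j}$ is divisible by $\gamma^{2ej}$, and hence by $\gamma^{e(j+1)}$. So Theorem \ref{t.equation} gives a solution $(v_0,v_1)$ in a standard cover $R'$.

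In $R'[1/\pi]$ the left side of \eqref{e.scaled} is, by \eqref{e.F}, equal to
$$
\gamma^{e-1}\pi^{(\mu-1)(\mu+e)}\bigl(F(\pi^{1-\mu}v_0,\pi^{1-\mu}v_1)-1\bigr).
$$
As $\gamma$ is a unit in this ring, $F(\pi^{1-\mu}v_0,\pi^{1-\mu}v_1)=1$. By Step 1, the polynomials $f_1,f_2,f_3$ generate the unit ideal after the substitution $V_i=\pi^{1-\mu}v_i$. These are the entries of the vector in the proposition. \qed

\section{Vector bundles on the affine line}\label{s.poly}

In this section we prove the following theorem.

\begin{thm}\label{t.poly}
Let $R$ be a ring and $P$ a projective $R[t]$-module of rank $r$. Then $P_{R'}$ is free for some faithfully flat $R$-algebra $R'$. If $P/tP$ and $\det P$ are free, then $R'$ can be taken to be a standard cover.
\end{thm}

We first construct a unimodular element under an extra hypothesis. We then treat modules with trivial determinant, and finally the general case.

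\subsection{Unimodular elements}

\begin{prop}\label{p.unimodular}
Let $R$ be a ring, $P$ a projective $R[t]$-module of rank $r\geq2$, and $e_1,\dots,e_r$ a basis of $P/tP$. Let $\sigma\in R$, and suppose that $P/\sigma P$ is free over $(R/\sigma)[t]$ and $P[1/\sigma]$ is free over $R[1/\sigma][t]$. Then there is a standard cover $R'$ of $R$ and a unimodular element $u\in P_{R'}$ with $u\equiv e_1 \bmod t$.
\end{prop}

\begin{proof}
{\it Step 1. Elements coming from $P/\sigma P$.}
After a constant change of basis, we may assume that a basis of $P/\sigma P$ reduces to $e_1,\dots,e_r$ modulo $(\sigma,t)$. Lift its first two members to $u_1,u_2\in P$, and lift the first two members of the dual basis to $w_1,w_2\in P^\vee$. Subtracting multiples of $\sigma$, we can arrange that $u_i\equiv e_i$ and $w_j\equiv e_j^*$ modulo $t$, where $e_1^*,\dots,e_r^*$ is the basis dual to $e_1,\dots,e_r$. Then
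$$
\langle u_i,w_j\rangle\in\delta_{ij}+\sigma tR[t].
$$

\medskip

{\it Step 2. Elements coming from $P[1/\sigma]$.}
Choose a basis $g_1,\dots,g_r$ of $P[1/\sigma]$ with $g_i\equiv e_i\bmod t$, and let $g_1^*,\dots,g_r^*$ be the dual basis. Let $d\geq1$ bound the degrees of
$$
\langle u_i,w_j\rangle\in R[t],\qquad\langle g_i,w_j\rangle,\ \langle u_i,g_2^*\rangle\in R[1/\sigma][t]
$$
for $i,j\in\{1,2\}$, and put $D=2d$. For large $N$ there are elements $m\in\sigma P$ and $\lambda\in\sigma tP^\vee$ whose images after inverting $\sigma$ are
$$
\sigma^N(g_1+t^dg_2)\qquad\text{and}\qquad\sigma^Nt^dg_2^* .
$$
The following statements hold after inverting $\sigma$:

\smallskip

(i) $m\equiv\sigma^Ne_1\bmod t$;

(ii) $\langle m,\lambda\rangle=\sigma^{2N}t^D$;

(iii) $\langle m,w_j\rangle$ and $\langle u_i,\lambda\rangle$ have degree at most $D$.

\smallskip\noindent
Multiplying $m$ and $\lambda$ by a power of $\sigma$, and increasing $N$ accordingly, we may assume that they hold over $R$.

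\medskip

{\it Step 3. Rescaling.}
Let $\Psi$ be the matrix of pairings with rows indexed by $w_1,w_2,\lambda$ and columns indexed by $u_1,u_2,m$. By Steps 1 and 2,
$$
\Psi=\Psi(0)+\sigma\sum_{k=1}^D\Psi_kt^k,\qquad
\Psi(0)=\begin{pmatrix}1&0&\sigma^N\\0&1&0\\0&0&0\end{pmatrix},
$$
for some matrices $\Psi_k$ over $R$. By (ii) we can take the $(3,3)$ entry of $\Psi_k$ to be $0$ for $k<D$ and $\sigma^{2N-1}$ for $k=D$.

After passing to a basic cover, there is an element $\pi$ with $\pi^D=\sigma$. Set
$$
\Phi(\tau)=\Psi(0)+\sum_{k=1}^D\pi^{D-k}\Psi_k\tau^k ,
$$
so that $\Phi(\pi t)=\Psi(t)$. Proposition \ref{p.matrix} applies to $\Phi$, with $\alpha=\sigma^N$ and $\beta=\sigma^{2N-1}$. Let $\mu,R',v_0,v_1$ be as in that proposition, and define
$$
u=u_1+\pi t^\mu(v_0u_2+v_1m)\in P_{R'} .
$$
Clearly $u\equiv e_1\bmod t$.

Let $J\subset R'[t]$ be the ideal generated by the pairings of $u$ with $w_1$, $w_2$ and $\lambda$. After inverting $\pi$ we can use $\tau=\pi t$ as a coordinate, and then $\pi t^\mu=\pi^{1-\mu}\tau^\mu$. So $J$ becomes the unit ideal in $R'[1/\pi][t]$, by Proposition \ref{p.matrix}. On the other hand $\langle u,w_1\rangle\equiv1\bmod\pi$. Hence no prime ideal contains $J$, and $u$ is unimodular.
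\end{proof}

\subsection{The case of trivial determinant}
Suppose that $P/tP$ and $\det P$ are free. We show that $P$ becomes free over a standard cover by induction on $r$, for all rings at once. There is nothing to prove if $r\leq1$, so let $r\geq2$.

The module $P$ and the trivializations of $P/tP$ and $\det P$ are defined over a finitely generated subring of $R$. We may therefore assume that $R$ is Noetherian and nonzero. By Noetherian induction we may also assume that the assertion holds for $P_{R/I}$ for every nonzero ideal $I$. Lemma \ref{l.lift} then gives the following.

\medskip

$(*)$ {\it For every nonzero ideal $I\subset R$ there is a standard cover $R'$ of $R$ such that $P_{R'}$ is free modulo $I$.}

\medskip

If $R$ is not reduced, apply $(*)$ to the nilradical. This ideal is nilpotent, so a basis modulo $I$ lifts to a basis of $P_{R'}$.

If $R$ is reduced, its total ring of fractions is a finite product of fields. Projective modules over a polynomial ring in one variable over a field are free, so $P[1/\sigma]$ is free for some nonzerodivisor $\sigma\in R$. Apply $(*)$ to $I=(\sigma)$, and then apply Proposition \ref{p.unimodular}. We obtain a standard cover $R''$ of $R$ and a decomposition
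$$
P_{R''}=R''[t]\,u\oplus P',
$$
where $u$ reduces modulo $t$ to the first member of a basis. Thus $P'$ has rank $r-1$, and $P'/tP'$ and $\det P'$ are free. By induction on the rank, $P'$ becomes free over a standard cover of $R''$, and so does $P$.

\subsection{The general case}
Replacing $R$ by a finite product of localizations which cover $\Spec R$, we may assume that $P/tP$ is free. By Theorem \ref{t.seminormal} we may further assume that $R_{\rm red}$ is seminormal. Swan's theorem then shows that $\det P$ is extended from $R$. It is free modulo $t$, so it is free, and the previous case applies. This completes the proof of Theorem \ref{t.poly}. \qed

\section{Vector bundles on the punctured disc}\label{s.laurent}

We can now prove the result stated at the beginning of the paper.

\begin{thm}\label{t.laurent}
Let $R$ be a ring and $M$ a projective $R\ls$-module of rank $r$. Then $M_{R'}$ is a free $R'\ls$-module for some faithfully flat $R$-algebra $R'$.
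\end{thm}

The reduction to Theorem \ref{t.poly} uses two lemmas. The first is a special case of the algebraization theorems of \cite{BC}, and has a short direct proof.

\begin{lemma}\label{l.approx}
(a) Every projective $R\ls$-module of rank $r$ is the base change of a projective $R_0\ls$-module of rank $r$, for some finitely generated subring $R_0\subset R$.

(b) Let $R_0$ be any ring, let $M,N$ be projective $R_0\ls$-modules, and let $R$ be a filtered colimit of $R_0$-algebras $R_i$. If $M_R\simeq N_R$, then $M_{R_i}\simeq N_{R_i}$ for some $i$.
\end{lemma}

\begin{proof}
Congruences modulo $s^k$ will mean that the difference has entries in $s^kR\ps$.

(a) Write the module as the image of an idempotent matrix $e$ with entries in $s^{-d}R\ps$, where $d\geq0$. Choose a matrix of Laurent polynomials $e'\equiv e\bmod s^{3d+1}$, and let $R_0$ be generated by its coefficients. Then $x=e'^2-e'\equiv0\bmod s^{2d+1}$. Let $\psi\in X\Z[\![X]\!]$ be the solution of $(1+4X)(\psi^2+\psi)+X=0$. The matrix
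$$
e''=e'+(2e'-1)\psi(x)
$$
is an idempotent over $R_0\ls$, and $e''\equiv e\bmod s^{d+1}$. The matrix $g=1+(e''-e)(2e-1)$ is congruent to $1$ modulo $s$, hence invertible, and $ge=e''g$. So the image of $e''$ is the required module. It has constant rank $r$ because $R_0\ls\to R\ls$ is injective.

(b) Let $M$ and $N$ be the images of idempotents $e$ and $f$. Represent an isomorphism $M_R\to N_R$ and its inverse by matrices, and truncate them at a high power of $s$. We obtain matrices $a,b$ of Laurent polynomials over $R$ such that
$$
ebfae\equiv e,\qquad faebf\equiv f\pmod s .
$$
These congruences express the vanishing of finitely many coefficients. So $a$ and $b$ lift to matrices of Laurent polynomials over some $R_i$ which satisfy the same congruences. The matrix $n=ebfae-e$ commutes with $e$, and $1+n$ is invertible over $R_i\ps$. Hence $ebfae$ is an automorphism of $M_{R_i}$. Likewise $faebf$ is an automorphism of $N_{R_i}$, so $fae$ is an isomorphism.
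\end{proof}

\begin{lemma}\label{l.glue}
Let $R$ be a complete Noetherian local ring and $M$ a projective $R\ls$-module of rank $r$. Then $M\simeq P\otimes_{R[t]}R\ls$ for a projective $R[t]$-module $P$ of rank $r$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal. The ring $R\ls/\mathfrak mR\ls$ is a field, so there is a map $h:R\ls^r\to M$ which is an isomorphism modulo $\mathfrak m$. By Nakayama's lemma its cokernel is killed by some $\delta\in1+\mathfrak mR\ls$. Then $h$ is an isomorphism after inverting $\delta$.

Choose $a\geq0$ with $s^a\delta\in R\ps$. By Weierstrass preparation, $s^a\delta$ is a unit times a distinguished polynomial $p\in R[s]$ of degree $a$, and $R[s]/(p)=R\ps/(p)$. Let $q=t^ap(1/t)\in R[t]$. This element differs from $\delta$ by a unit of $R\ls$. Since $q(0)=1$, the element $t$ is invertible modulo $q$, and therefore
$$
R[t]/(q)=\bigl(R[s]/(p)\bigr)[1/s]=R\ls/(q).
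$$
The map $R[t]\to R\ls$ is flat. By formal gluing \cite[Tag 05ES]{SP}, an $R[t]$-module is thus the same as a module over $R\ls$, a module over $R[t][1/q]$, and an isomorphism between them over $R\ls[1/q]$. Let $P$ be obtained by gluing $M$ to $R[t][1/q]^r$ along $h$. It is projective of rank $r$, because $R\ls\times R[t][1/q]$ is faithfully flat over $R[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.laurent}]
By Lemma \ref{l.approx}(a) we may assume that $R$ is finitely generated over $\Z$. Let $\mathfrak p$ be a prime, and let $\widehat R$ be the completion of $R_{\mathfrak p}$. By Lemma \ref{l.glue}, the module $M_{\widehat R}$ comes from a projective $\widehat R[t]$-module $P$ of rank $r$.

Since $R$ is excellent, the map $R\to\widehat R$ is regular. By Popescu's theorem \cite[Tag 07GC]{SP}, $\widehat R$ is a filtered colimit of smooth $R$-algebras $R_i$. The module $P$ descends to a projective module $P_i$ of rank $r$ over some $R_i[t]$. By Lemma \ref{l.approx}(b), after increasing $i$ we have
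$$
M_{R_i}\simeq P_i\otimes_{R_i[t]}R_i\ls .
$$
Theorem \ref{t.poly} gives a faithfully flat $R_i$-algebra $R(\mathfrak p)$ over which $P_i$, and hence $M$, becomes free.

The algebra $R(\mathfrak p)$ is flat over $R$. The image of its spectrum in $\Spec R$ equals that of $\Spec R_i$, which is an open set containing $\mathfrak p$. Finitely many of these open sets cover $\Spec R$, and we take $R'$ to be the product of the corresponding algebras.
\end{proof}

\subsection{Applications}
For an affine group scheme $G$, let $LG$ be the loop group $R\mapsto G(R\ls)$.

\begin{cor}\label{c.loop}
(a) Let $G$ be $GL_r$, $SL_r$ or $Sp_{2r}$. Every $G$-torsor over $R\ls$ or $R[t]$ is trivial fpqc locally on $\Spec R$.

(b) The groupoid of projective $R\ls$-modules of rank $r$ is equivalent to the groupoid of fpqc $LGL_r$-torsors on $\Spec R$.
\end{cor}

\begin{proof}
For $GL_r$, part (a) restates Theorems \ref{t.laurent} and \ref{t.poly}. For $SL_r$, rescale one vector of a basis. A nonzero symplectic module which is free has a unimodular element, and hence splits off a hyperbolic plane. So the case of $Sp_{2r}$ follows by induction.

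By a theorem of Drinfeld (\cite{Dr}, \cite[Theorem 5.1.18]{EG}), projective $R\ls$-modules of rank $r$ form an fpqc stack in $R$. By (a), each of its objects is locally isomorphic to the free module, whose sheaf of automorphisms is $LGL_r$. This proves (b).
\end{proof}

Next let $k$ be a finite field of characteristic $p$. For a $\Z/p^a$-algebra $A$, the \'etale $\varphi$-modules of \cite{PR,EG} with coefficients in $A$ are modules over $(W(k)\otimes_{\Z_p}A)\ls$ equipped with a Frobenius. Let $\mathcal R^a_r$ be the stack of those which are projective of rank $r$. Let $\mathcal R^a_{r,\rm free}$ be the substack considered by Pappas and Rapoport, where the module is required to be free fpqc locally on $\Spec A$ (see \cite{EGsurvey}).

\begin{cor}\label{c.phi}
We have $\mathcal R^a_{r,\rm free}=\mathcal R^a_r$.
\end{cor}

\begin{proof}
After a finite \'etale cover of $\Spec A$, the ring $W(k)\otimes_{\Z_p}A$ is a finite product of copies of $A$. Apply Theorem \ref{t.laurent} to each factor in turn.
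\end{proof}

\begin{cor}
Let $C$ be a smooth separated curve over a ring $R$, and let $x$ be a section. Every vector bundle of rank $r$ on $C-x$ extends to $C$ after a faithfully flat extension of $R$.
\end{cor}

\begin{proof}
Zariski locally on $\Spec R$, the section $x$ has an affine neighborhood in which it is defined by one equation $s$. The completion of this neighborhood along $x$ is $\Spec R\ps$. By Theorem \ref{t.laurent}, the bundle becomes trivial on $\Spec R'\ls$ for some faithfully flat $R'$. The gluing lemma of Beauville and Laszlo \cite{BL} then extends it across $x$ by the trivial bundle on $\Spec R'\ps$.
\end{proof}

\subsection{Example: The cusp}\label{s.cusp}
We close by showing that Theorems \ref{t.poly} and \ref{t.laurent} fail for the fppf topology. The line bundle below is the classical one on the affine line over a cusp. In characteristic $0$, the failure of seminormality is also responsible for the nonvanishing of the fppf sheaf $\underline{\rm Ext}^1(\mathbb G_a,\mathbb G_m)$ \cite{RR}.

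Let $k$ be a field of characteristic $0$, and let
$$
R=k[\![a^2,a^3]\!]\subset\widetilde R=k[\![a]\!].
$$
Then $R[t]$ is the fiber product of $\widetilde R[t]$ and $k[t]$ over $(\widetilde R/a^2)[t]$, and the same holds with $\ls$ in place of $[t]$. Let $P$ be the invertible $R[t]$-module obtained by patching free modules along the unit $1+at$, and let $M=P\otimes_{R[t]}R\ls$.

If $M^{\otimes n}$ is free, then there are units $g$ of $\widetilde R\ls$ and $g_0$ of $k\ls$ with
$$
g\equiv(1+na/s)\,g_0\pmod{a^2}.
$$
A unit of $\widetilde R\ls$ is a power of $s$ times a unit of $k[\![a,s]\!]$. So the coefficient of $a$ in $g/g_0$ lies in $k\ps$, and this forces $n=0$.

Suppose now that $M_{R'}$ is free for some $R'$ which is faithfully flat and of finite presentation over $R$. Since $R$ is Henselian, $R'$ maps to a finite free $R$-algebra $R''$ of some rank $n>0$ \cite[17.16.2, 18.5.11]{EGA}. Taking the norm from $R''\ls$ to $R\ls$ shows that $M^{\otimes n}$ is free, a contradiction. Thus neither $M$ nor $P$ is free fppf locally on $\Spec R$.

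\begin{remark}
By Corollary \ref{c.loop}, the module $M$ gives an fpqc $L\mathbb G_m$-torsor which is not fppf locally trivial. The example uses characteristic $0$, and our argument does not decide whether covers of finite presentation suffice in characteristic $p$.
\end{remark}

\begin{thebibliography}{EGA}

\bibitem[An]{An} J. Ansch\"utz, {\it Extending torsors on the punctured $\Spec(A_{\rm inf})$}, J. Reine Angew. Math. {\bf 783} (2022), 227--268.

\bibitem[AF]{AF} L. Avramov and H.-B. Foxby, {\it Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra {\bf 71} (1991), 129--155.

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, {\it Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 320} (1995), 335--340.

\bibitem[B\v C]{BC} A. Bouthier and K. \v Cesnavi\v cius, {\it Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55} (2022), 791--864.

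\bibitem[Br]{Br} H. Brenner, {\it Tight closure and projective bundles}, J. Algebra {\bf 265} (2003), 45--78.

\bibitem[Dr]{Dr} V. Drinfeld, {\it Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The Unity of Mathematics, Progr. Math. {\bf 244}, Birkh\"auser, 2006, 263--304.

\bibitem[EG1]{EG} M. Emerton and T. Gee, {\it ``Scheme-theoretic images'' of morphisms of stacks}, Algebr. Geom. {\bf 8} (2021), 1--132.

\bibitem[EG2]{EGsurvey} M. Emerton and T. Gee, {\it Moduli stacks of $(\varphi,\Gamma)$-modules: a survey}, arXiv:2012.12719.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[Ho]{Ho} M. Hochster, {\it Solid closure}, Contemp. Math. {\bf 159} (1994), 103--172.

\bibitem[MM]{MM} A. Mathew and S. Mondal, {\it Affine stacks and derived rings}, preprint, 2025.

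\bibitem[PR]{PR} G. Pappas and M. Rapoport, {\it $\Phi$-modules and coefficient spaces}, Mosc. Math. J. {\bf 9} (2009), 625--663.

\bibitem[Qu]{Qu} D. Quillen, {\it Projective modules over polynomial rings}, Invent. Math. {\bf 36} (1976), 167--171.

\bibitem[RR]{RR} G. Ribeiro and Z. Rosengarten, {\it Extensions of abelian schemes and the additive group}, arXiv:2506.17393.

\bibitem[SP]{SP} The Stacks Project Authors, {\it The Stacks Project}, stacks.math.columbia.edu.

\bibitem[Sw]{Sw} R. G. Swan, {\it On seminormality}, J. Algebra {\bf 67} (1980), 210--229.

\bibitem[To]{To} B. To\"en, {\it Champs affines}, Selecta Math. (N.S.) {\bf 12} (2006), 39--135.

\end{thebibliography}

\end{document}
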